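# The Whitham Equations for Multi-Channel NRZ Signals: Global Solutions and the Number of Phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonreturn-to-zero (NRZ) signals in a wavelength-division-multiplexed (WDM) fiber with weak dispersion. The model is the multiphase Whitham system of the defocusing $N$-component nonlinear Schrödinger (NLS) equation, defined on an $(N+1)$-sheeted Riemann surface. We prove that every step signal with spectrally separated channels has a global solution, which is the only weak solution and is classical away from finitely many Lipschitz curves. If the signal has $J$ jumps, the genus never exceeds $J$, whatever the number of channels, and this bound is attained. We also find the exact genus at long distance. Arbitrarily high genus can persist, and can be imprinted on a continuous-wave channel by its neighbor. For $N=1$ no separation is needed, and the results cover every bit pattern with every piecewise constant chirp.

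## 1 Introduction

An NRZ signal is a sequence of flat pulses, and a WDM system sends several such signals through one fiber on different carrier frequencies. When the dispersion is weak, the edges of the pulses either spread or break into fast oscillations, and the averaged signal is modeled by the Whitham equations [10, 17]. Their unknown is a Riemann surface whose genus counts the phases of the oscillation. The genus changes from place to place and is not known in advance. This is the main obstacle to a global theory.

Kodama [16] obtained global solutions for one channel with constant intensity and a single jump in the chirp. Following [5], he rewrote the jump as degenerate data with decreasing, separated Riemann invariants, and used a sorting property of the characteristic speeds [19]. With such invariants a spectral level can change between gap and band only once along the time axis, so a pulse of finite length is already excluded. For two channels, [16] derives the genus-zero equations and leaves positive genus open.

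For one channel, the single jump is classified in [9] and justified from the NLS equation in [14, 21], and classes of smooth data are treated in [15, 20]. Biondini and Kodama [3] considered constant intensity with several frequency jumps. They showed that high genus occurs at finite distance, and found only expanding regions of genus at most two at long distance. For the KdV equation, Grava [12] bounded the genus for a class of smooth monotone data. For two channels, Adriazola and Biondini [1], building on [22], establish the Riemann invariants in genus zero and describe the general modulation theory as largely open. We know of no existence theorem for the multi-channel Whitham equations through changes of genus.

In this paper we solve the initial value problem for any number of channels and any number of jumps. Section 2 describes the signals. In Section 3 we write the Whitham equations in terms of a real nonlocal operator. In Section 4 we reduce them to one equation for the foot of a characteristic, and show that its solution increases with the spectral parameter. Each jump therefore carries at most one moving branch point, and we obtain existence, uniqueness and regularity (Theorems 4.1–4.3). Section 5 gives the sharp genus bound and the genus at long distance (Theorems 5.1 and 5.2). Section 6 applies these results to NRZ words, third order dispersion and crosstalk.

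The use of integrated densities and a fixed point equation at each $(T,Z)$ comes from generalized hydrodynamics [8, 13], and the transport of a region of the spectral plane comes from [7]. The link with the Whitham equations appears in [2, 6]. The contraction theorem of [13] needs an integrable kernel and does not apply here. Our equation is also a relative of the Lax–Levermore problem [18], and the sheet structure is familiar from random matrices with an external source [4].

As in [3, 16], our theorems concern the Whitham equations. We do not prove convergence of NLS solutions in the limit of zero dispersion. For $N\ge2$ we treat the integrable coupling only, and the NLS system has short-wave instabilities [11] that the Whitham equations do not describe.

## 2 Preliminary

In the notation of [16], the integrable model of an $N$-channel system is the defocusing Manakov equation

$$i\beta\,\partial_Zq_k-\frac{\beta^2}{2}\partial_T^2q_k+\Big(\sum_{l=1}^N|q_l|^2\Big)q_k=0,\qquad k=1,\dots,N.\tag{2.1}$$

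Here $Z$ is the distance, $T$ the retarded time, and $\beta$ is small. Put $q_k=\sqrt{\rho_k}\,e^{i\sigma_k/\beta}$ and $u_k=\partial_T\sigma_k$. Dropping terms of order $\beta^2$ gives

$$\partial_Z\rho_k=\partial_T(\rho_ku_k),\qquad \partial_Zu_k=\partial_T\Big(\tfrac12u_k^2+\sum_l\rho_l\Big),\tag{2.2}$$

with the spectral curve

$$\lambda=P+\sum_k\frac{\rho_k}{P-u_k}.\tag{2.3}$$

Channel $k$ is *lit* if $\rho_k>0$ and *dark* otherwise. A state is strictly hyperbolic if the lit channels have distinct $u_k$ and all critical points of $\lambda(P)$ are real and simple.

For such a state, the set where $\sum\rho_k|P-u_k|^{-2}>1$ has one component around each lit $u_k$. On its boundary $\lambda$ is real, because

$$\operatorname{Im}\lambda=\operatorname{Im}P\,\Big(1-\sum_k\rho_k|P-u_k|^{-2}\Big).$$

By the argument principle, $\lambda$ maps the $k$th component conformally onto the sphere cut along a segment $[a_k,b_k]$. It maps the exterior onto the sphere cut along all these segments. We call $(a_k,b_k)$ the *gap* of channel $k$. Its ends are Riemann invariants of (2.2). If only one channel is lit, they are $u\mp2\sqrt\rho$.

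A *step signal* has jumps at $T_1<\dots<T_J$, with $J\ge1$, and a constant strictly hyperbolic state on each *cell* $(T_j,T_{j+1})$, $0\le j\le J$. Here $T_0=-\infty$ and $T_{J+1}=\infty$. Any channel may be dark in any cell. Let $\Omega^j$ be the union of the gaps of cell $j$, and let $E$ be the finite set of all their ends. We assume throughout that the channels are separated:

**(S)** There are $c_0<\dots<c_N$ such that, in every cell, the closure of the gap of channel $k$ lies in the *window* $I_k=(c_{k-1},c_k)$.

For $N=1$ this is no restriction. For bounded intensities and chirps it holds once the carrier spacing is large enough. Put $I=(c_0,c_N)$. To include third order dispersion as in [16, §5], we fix

$$V(\lambda)=\lambda+\hat\beta\lambda^2,\qquad V'>0\ \text{ on }\bar I,\qquad C_V=\max_{\bar I}|V|.\tag{2.4}$$

Equation (2.1) is the case $\hat\beta=0$.

## 3 The Whitham equations for $N$ channels

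A *gap set* $\Omega$ is a finite union of open intervals whose closures are disjoint and lie in the windows. The intervals between gaps are called *bands*. Cut sheet $0$ along $\Omega$, cut sheet $k$ along $\Omega\cap I_k$, and glue crosswise. We omit sheets without cuts. By the Riemann–Hurwitz formula the resulting surface has genus

$$g=\#\{\text{gaps}\}-\#\{k:\Omega\cap I_k\neq\emptyset\}.\tag{3.1}$$

Let $\omega_1,\omega_2$ be the Abelian differentials with zero period around every gap whose only pole is at infinity on sheet $0$, where

$$\omega_1=(1+O(\lambda^{-2}))\,d\lambda,\qquad\omega_2=(V+O(\lambda^{-2}))\,d\lambda.$$

The Whitham equations [10, 16, 17] are

$$\partial_Z\omega_1=\partial_T\omega_2.\tag{3.2}$$

For $N=1$ these are the NLS–Whitham equations. For the curve (2.3) and $\hat\beta=0$ we have $\omega_1=dP$ and $\omega_2=P\,dP$, and we recover (2.2).

We now put (3.2) in real form. Let $\Lambda=(-d^2/d\lambda^2)^{1/2}$ and

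$$\mathcal Cw(z)=\frac1\pi\int\frac{w(s)}{z-s}\,ds.$$

The boundary values of $(\mathcal Cw)'$ from above and below are $\Lambda w\mp iw'$. Let $\mathcal H$ consist of the real functions in $H^{1/2}(\mathbb R)$ with compact support in the union of the windows. Write $w_k=w1_{I_k}$, and define

$$\mathcal Lw=\Lambda w+\Lambda w_k\ \text{ on }I_k,\qquad \mathcal E(w,\chi)=\langle\Lambda w,\chi\rangle+\sum_k\langle\Lambda w_k,\chi_k\rangle.$$

Outside the support of $w$,

$$\mathcal Lw(\lambda)=-\int_IK(\lambda,s)w(s)\,ds,\qquad K(\lambda,s)=\frac{1}{\pi(\lambda-s)^2}\times\begin{cases}2,&\lambda,s\text{ in the same window},\\1,&\text{otherwise}.\end{cases}\tag{3.3}$$

The key property is that **$K(\lambda,s)$ decreases as $\lambda$ moves away from $s$**. It holds because the windows are intervals.

We use three standard facts.

- We have $\mathcal E(w,w)\ge c\|w\|_{H^{1/2}}^2$ and $\mathcal E(w^+,w^-)\le0$.
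- Smooth functions compactly supported in $\Omega$ minus a finite set are dense among the $H^{1/2}$ functions vanishing off $\Omega$.
- An identity $\mathcal Lw=v$ with $w\in\mathcal H$ and $v\in L^1$ may be tested with any bounded element of $\mathcal H$, by mollification.

Testing with $w^-$ gives the maximum principle for such bounded $w$: if $w\ge0$ off $\Omega$ and $\mathcal Lw\ge0$ on $\Omega$, then $w\ge0$.

**Lemma 3.1.** *For each gap set $\Omega$ there are continuous $m,n\in\mathcal H$, vanishing off $\Omega$, such that*

$$\begin{aligned}&\omega_1=d\,\mathcal Cm_k,&&\omega_2=d\,\mathcal Cn_k&&\text{on sheet }k,\\&\omega_1=d\lambda-d\,\mathcal Cm,&&\omega_2=Vd\lambda-d\,\mathcal Cn&&\text{on sheet }0.\end{aligned}\tag{3.4}$$

*Put $\nu=1-\mathcal Lm$ and $\kappa=V-\mathcal Ln$. Then:*

*(i) $\nu$ and $\kappa$ are integrable and vanish on $\Omega$.*

*(ii) If $w\in\mathcal H$ vanishes off $\Omega$, and $\mathcal Lw=\tau+\zeta V$ on $\Omega$ minus a finite set for constants $\tau,\zeta$, then $w=\tau m+\zeta n$.*

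*(iii) We have $m\ge\frac12\sqrt{(\lambda-a)(b-\lambda)}$ on each gap $(a,b)$, and $\nu\ge1$ on the bands. Also $|n|\le C_Vm$ and $|\kappa|\le C_V\nu$.*

*(iv) If $\Omega$ stays in a fixed compact subset of the windows, then $m,n$ stay bounded in $L^\infty\cap H^{1/2}$, and $\nu,\kappa$ stay bounded in $L^1$.*

*Proof.* On sheet $k$, the normalization gives $\omega_1$ a single-valued primitive $P_k$ vanishing at infinity. By uniqueness of $\omega_1$, we have $P_k(\bar z)=\overline{P_k(z)}$. Put $m=-\operatorname{Im}P_k(\lambda+i0)$ on $I_k$, so that $P_k=\mathcal Cm_k$. At a branch point $P_k'$ has at most an inverse square root singularity. Hence $m\in\mathcal H$ and $\Lambda m_k\in L^1(\mathbb R)$.

The sum of $\omega_1$ over the sheets is $d\lambda$ by Liouville's theorem, which gives the formula on sheet $0$. The real part of the gluing condition on $\Omega\cap I_k$ is $1-\Lambda m=\Lambda m_k$. The same argument applies to $\omega_2$. This proves (3.4) and (i), and (ii) follows from density and coercivity.

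By the maximum principle, $C_Vm\pm n\ge0$, and $m$ increases with $\Omega$. For a single gap, $m=\frac12\sqrt{(\lambda-a)(b-\lambda)}$. Applying (3.3) to $m$ and to $C_Vm\pm n$ completes (iii).

For (iv), monotonicity in $\Omega$ bounds $m$, and hence $n$. Also $\mathcal E(m,m)=\int m$ and $\mathcal E(n,n)=\int Vn$. If $\chi\ge0$ is a smooth cutoff equal to $1$ near the compact set, then $\int\chi\nu=\int\chi-\int m\mathcal L\chi$ is bounded. Away from that set $\nu$ is bounded by (3.3). ∎

The mean intensity of channel $k$ is $\langle\rho_k\rangle=\pi^{-1}\int m_k$. If $g=0$, the primitive $P=\lambda+O(1/\lambda)$ of $\omega_1$ is a real coordinate on the sphere, and $\lambda(P)$ has the form (2.3). Thus every gap set of genus zero comes from a constant state.

Let $m_0(T,\cdot)$ and $\nu_0(T,\cdot)$ be the functions of Lemma 3.1 for the cell containing $T$. By (3.4), the initial value problem for (3.2) is

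$$\partial_Zm=\partial_Tn,\qquad m|_{Z=0}=m_0.\tag{3.5}$$

A *solution* is a family of gap sets $\Omega(T,Z)$, $Z>0$, contained in a fixed compact subset of the windows, for which $m,n$ are measurable and (3.5) holds in the sense of distributions. We assume no continuity, no entropy condition and no uniform bound on the genus.

## 4 Global solutions for NRZ signals

### 4.1 The monotone structure of the characteristics

Put

$$\Phi(y,\lambda)=\int_0^ym_0(y',\lambda)\,dy',\qquad\Psi(y,\lambda)=\int_0^y\nu_0(y',\lambda)\,dy'.$$

Both are nondecreasing in $y$. For $\lambda\notin E$, their sum is an increasing bijection of $\mathbb R$. Moreover

$$\mathcal L\Phi(y,\cdot)+\Psi(y,\cdot)=y.\tag{4.1}$$

Fix $T$ and $Z\ge0$, and write $f=T+ZV$. We call a measurable function $Y$ on $I$ a *label* if the functions

$$\phi(\lambda)=\Phi(Y(\lambda),\lambda),\qquad\psi(\lambda)=\Psi(Y(\lambda),\lambda)$$

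satisfy $\phi\in\mathcal H\cap L^\infty$, $\psi\in L^1$ and

$$\mathcal L\phi+\psi=f\tag{4.2}$$

in the sense of distributions on the windows. By (4.1), this is the weak form of

$$Y(\lambda)+\int_IK(\lambda,s)\big[\Phi(Y(\lambda),s)-\Phi(Y(s),s)\big]ds=T+ZV(\lambda).\tag{4.3}$$

Without the integral, $Y$ would be the foot of the straight characteristic of the spectral component $\lambda$.

**Lemma 4.1.** *There is exactly one label, up to null sets. It is nondecreasing in $\lambda$, increases weakly with $f$, and satisfies $\min f\le Y\le\max f$. If $T,Z,T_1,\dots,T_J$ converge, the labels converge to the limiting label at its points of continuity. Some of the $T_j$ may coincide in the limit.*

*Proof.* For two labels, subtract (4.2) and test with $\phi-\tilde\phi$:

$$\mathcal E(\phi-\tilde\phi,\phi-\tilde\phi)+\int(\psi-\tilde\psi)(\phi-\tilde\phi)=0.$$

Both terms are nonnegative. Hence $\phi=\tilde\phi$, then $\psi=\tilde\psi$, and so $Y=\tilde Y$.

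For existence, replace $\Lambda$ by $\Lambda_\delta=(1-e^{-\delta\Lambda})/\delta$. The corresponding operator is $\mathcal L_\delta w=2w/\delta-\int K_\delta w$, where $K_\delta$ is (3.3) with $(\lambda-s)^2+\delta^2$ in the denominator. This kernel has the same monotonicity as $K$, and $\int K_\delta\,ds\le2/\delta$. Let $G_\delta[Y]$ be the left side of (4.3) with $K_\delta$. Put $\mu=\sup m_0$ and

$$SY=Y+h\,(f-G_\delta[Y]),\qquad h=(1+4\mu/\delta)^{-1}.$$

The value $SY(\lambda)$ is nondecreasing in $Y(\lambda)$, in the other values $Y(s)$, and in $f$. Thus $S$ preserves order.

We claim that $S$ also preserves nondecreasing functions. Let $Y$ be nondecreasing, $\lambda<\lambda'$, $y=Y(\lambda)$ and $y'=Y(\lambda')$. Put $\Delta(y,s)=\Phi(y,s)-\Phi(Y(s),s)$, which is $\mu$-Lipschitz in $y$. There are three cases.

- If $s\le\lambda$, then $\Delta(y,s)\ge0$ and $K_\delta(\lambda,s)\ge K_\delta(\lambda',s)$.
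- If $s\ge\lambda'$, then $\Delta(y',s)\le0$ and $K_\delta(\lambda',s)\ge K_\delta(\lambda,s)$.
- If $\lambda<s<\lambda'$, then $|\Delta(y,s)|$ and $|\Delta(y',s)|$ are at most $\mu(y'-y)$.

In each case

$$K_\delta(\lambda',s)\Delta(y',s)-K_\delta(\lambda,s)\Delta(y,s)\le\mu(y'-y)\big(K_\delta(\lambda,s)+K_\delta(\lambda',s)\big).$$

Integrating gives $G_\delta[Y](\lambda')-G_\delta[Y](\lambda)\le(y'-y)/h$. Since $f$ is nondecreasing, the claim follows.

For a constant $y$ we have $G_\delta[y]=y$. The iterates of $S$ starting from $\min f$ therefore increase and stay below $\max f$. They converge to a nondecreasing fixed point $Y_\delta$, which increases weakly with $f$. With $\phi_\delta(\lambda)=\Phi(Y_\delta(\lambda),\lambda)$, the fixed point equation reads

$$\mathcal L_\delta\phi_\delta+\psi_\delta=f,\qquad\psi_\delta(\lambda)=\int_0^{Y_\delta(\lambda)}\big(1-\mathcal L_\delta m_0(y,\cdot)(\lambda)\big)\,dy.$$

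Since $\Lambda_\delta=\delta^{-1}\int_0^\delta e^{-\eta\Lambda}d\eta\,\Lambda$, we have $\mathcal L_\delta m_0\to\mathcal Lm_0$ in $L^1(I)$ for each cell. By Helly's theorem, $Y_\delta\to Y$ pointwise along a sequence $\delta\to0$. Then $\phi_\delta\to\phi$ boundedly and $\psi_\delta\to\psi$ in $L^1$, which gives (4.2). The quantities $\int\phi_\delta\mathcal L_\delta\phi_\delta=\int(f-\psi_\delta)\phi_\delta$ are bounded, so Fatou's lemma in Fourier space gives $\phi\in\mathcal H$.

The same compactness argument, together with uniqueness, proves the last assertion. ∎

For $y\in\mathbb R$ we shall often use

$$w=\phi-\Phi(y,\cdot),\qquad v=\psi-\Psi(y,\cdot),\qquad\mathcal Lw+v=f-y.\tag{4.4}$$

Both $w$ and $v$ are $\ge0$ where $Y\ge y$, and $\le0$ where $Y\le y$.

**Lemma 4.2.** *For $Z>0$ the label is strictly increasing in $\lambda$.*

*Proof.* Suppose $Y=y$ on an open interval inside a window. There $w=v=0$, so $f-y=-\int K(\lambda,s)w(s)\,ds$. We have $w\le0$ to the left of the interval and $w\ge0$ to its right. By the monotonicity of $K$, the right side is nonincreasing in $\lambda$. But $f$ is strictly increasing. ∎

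### 4.2 Regularization of the jumps

For $Z>0$ let $\ell_j(T,Z)\in\bar I$ be the point with $Y<T_j$ to its left and $Y>T_j$ to its right. Thus $\ell_0=c_0$ and $\ell_{J+1}=c_N$. By Lemmas 4.1 and 4.2, each $\ell_j$ is continuous in $(T,Z)$ and nonincreasing in $T$. Define

$$\Omega(T,Z)=\bigcup_{j=0}^J\ \Omega^j\cap(\ell_j,\ell_{j+1}),\tag{4.5}$$

where intervals with a common end are merged. This is the trace of the initial gaps on the increasing curve $y=Y(\lambda)$.

**Theorem 4.1.** *For every step signal satisfying (S), formula (4.5) defines a solution of the Whitham equations for all $Z>0$. The mean intensities $\langle\rho_k\rangle$ are continuous there.*

*Proof.* Fix $(T,Z)$ with $Z>0$, and a direction $(\tau,\zeta)$. Let $w_h,v_h$ be the difference quotients of $\phi,\psi$ in that direction. Then

$$\mathcal Lw_h+v_h=\tau+\zeta V,\qquad w_hv_h\ge0.$$

Testing with $w_h$ shows that $w_h$ is bounded in $H^{1/2}$.

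On a compact subset of $(\ell_j,\ell_{j+1})$, both labels lie in cell $j$ when $h$ is small. On that subset $v_h=0$ in $\Omega^j$, and $w_h=0$ outside $\Omega^j$. Every weak limit of $w_h$ therefore satisfies the hypotheses of Lemma 3.1(ii) for $\Omega(T,Z)$, and equals $\tau m+\zeta n$. The same identification of weak limits shows that $m$ and $n$ are weakly continuous in $(T,Z)$. Hence $\phi$ is weakly $C^1$, and

$$\partial_T\phi=m,\qquad\partial_Z\phi=n,\qquad\partial_T\psi=\nu,\tag{4.6}$$

where the last identity follows from (4.2). Finally $|Y-T|\le C_VZ$, so $\phi\to\Phi(T,\cdot)$ uniformly as $Z\to0$. This proves (3.5). ∎

**Theorem 4.2.** *Every solution coincides with (4.5) for almost every $(T,Z)$.*

*Proof.* Let $m,n,\nu,\kappa$ belong to a solution. Extend them to $Z<0$ by $m=m_0$, $\nu=\nu_0$ and $n=\kappa=0$. Put

$$\phi=\Phi(T,\lambda)+\int_0^Zn\,dZ',\qquad\psi=\Psi(T,\lambda)+\int_0^Z\kappa\,dZ'.$$

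Then (4.2) holds for $Z\ge0$. Equation (3.5) gives $\partial_T\phi=m$, and applying $\mathcal L$ gives $\partial_T\psi=\nu$. By Lemma 3.1 and Fubini's theorem, for almost every $\lambda$ the function $\phi$ is Lipschitz in $(T,Z)$, the function $\psi$ lies in $W^{1,1}_{\rm loc}$, and $m+\nu>0$ almost everywhere. Fix such a $\lambda\notin E$.

At almost every point, one of the gradients $(m,n)$ and $(\nu,\kappa)$ vanishes. So $d\phi\wedge d\psi=0$, and the form $A(\phi)\,dB(\psi)$ is closed whenever $A$ and $B'$ are smooth with compact support. That is,

$$\partial_Z\big(A(\phi)B'(\psi)\nu\big)=\partial_T\big(A(\phi)B'(\psi)\kappa\big).$$

Take a closed rectangle disjoint from the curve

$$\Gamma_\lambda=\{(\Phi(y,\lambda),\Psi(y,\lambda)):y\in\mathbb R\}.$$

Choose $A$ and $B'$ positive inside its two sides and zero elsewhere. The density $A(\phi)B'(\psi)\nu$ is nonnegative and vanishes for $Z<0$. Its flux is at most $C_V$ times the density in absolute value. Testing with $e^{-Z}\theta(|T|+C_VZ)$, for a nonincreasing cutoff $\theta$, shows that the density vanishes everywhere.

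Exchanging $\phi$ and $\psi$ gives the same conclusion with $m$ in place of $\nu$. Thus $(\phi,\psi)$ lies inside the rectangle only on a null set. Countably many such interiors cover the complement of the closed set $\Gamma_\lambda$, so $(\phi,\psi)\in\Gamma_\lambda$ almost everywhere.

Hence, for almost every $(T,Z)$, the pair $(\phi,\psi)$ comes from a label. By Lemma 4.1, $\phi$ is the function constructed above. It determines $m=\partial_T\phi$ and $\Omega=\{m>0\}$. ∎

### 4.3 The Riemann invariant form

**Lemma 4.3.** *Let $Z>0$. On each window, $Y$ is continuous in $\lambda$ and strictly increasing in $T$.*

*Proof.* Fix $\lambda_*$ in a window, put $x=\lambda-\lambda_*$, and for small $r>0$ define

$$\Theta_\varepsilon(w,v)=\int_0^r\Big(\frac{x\varepsilon}{(x^2+\varepsilon^2)^2}\,w+\frac{x}{x^2+\varepsilon^2}\,v\Big)dx.$$

For every gap set, $\Theta_\varepsilon(m,\nu)\to\infty$ as $\varepsilon\to0$. Indeed, just to the right of $\lambda_*$ we have either $\nu\ge1$ or $m\ge c\sqrt x$, by Lemma 3.1(iii).

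In contrast, $\Theta_\varepsilon(w,v)$ is bounded if $w,v$ in (4.4) satisfy $xw\ge0$ and $xv\ge0$. To see this, test (4.4) with $\chi=\theta(x)\,x/(x^2+\varepsilon^2)$. Here $\theta\ge0$ is an even cutoff supported in the window and equal to $1$ on $[-r,r]$. The integral $\int\chi(f-y)$ is bounded because $\chi$ is odd. Also

$$\Lambda\chi=\frac{2x\varepsilon}{(x^2+\varepsilon^2)^2}+O(1)$$

uniformly. Up to a bounded error, the left side is therefore an integral of nonnegative terms which dominates $\Theta_\varepsilon(w,v)$.

Suppose $Y$ jumps at $\lambda_*$ from $y$ to $y'>y$. For $x>0$ we then have $w\ge\int_y^{y'}m_0$ and $v\ge\int_y^{y'}\nu_0$. By Fatou's lemma $\Theta_\varepsilon(w,v)\to\infty$, a contradiction.

Suppose next that $Y(\lambda_*)=y$ at both $T$ and $T'>T$. By (4.6), the functions $w,v$ at $T'$ satisfy $w\ge\int_T^{T'}m$ and $v\ge\int_T^{T'}\nu$ for $x>0$. This gives the same contradiction. ∎

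By Lemma 4.1, $Y$ is now jointly continuous on each window. For $\lambda$ in a window, the set $\{Y(\lambda;T,Z)=y\}$ is thus a graph $T=X(Z;y,\lambda)$. It is $C_V$-Lipschitz, since $f$ increases whenever $T$ increases by more than $C_V$ times the change in $Z$. Also $\ell_{j-1}<\ell_j<\ell_{j+1}$ whenever $\ell_j$ lies in a window.

**Theorem 4.3.** *Remove from the half-plane $Z>0$ the finitely many curves $T=X(Z;T_j,e)$ with $1\le j\le J$ and $e\in E$. On each component of the remainder the genus is constant, and every branch point is either a constant $e\in E$ or one of the $\ell_j$. The latter branch points are $C^1$ and satisfy*

$$\partial_Z\ell_j=s\,\partial_T\ell_j,\qquad s=\frac{\omega_2}{\omega_1}\Big|_{\lambda=\ell_j}.\tag{4.7}$$

*Proof.* On such a component no $\ell_j$ meets $E$, so the list of branch points in (4.5) does not change. The point $\ell_j$ is a branch point when it lies in exactly one of $\Omega^{j-1}$ and $\Omega^j$. Suppose $\ell_j\in\Omega^j\cap I_k$; the other case is symmetric. Work near a fixed $(T,Z)$, in a small disc about $\ell_j$ whose closure avoids $E$, the $c_i$ and the other $\ell_i$.

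We need an elementary estimate. Suppose a function is analytic on a closed disc of radius $r$ with real center $x$, and is bounded by $C|\operatorname{Im}z|^{-p}$. Then it is bounded by $C(3/r)^p$ on the concentric disc of radius $r/2$. This follows from the maximum principle after multiplication by $((z-x)^2-r^2)^p$.

Take $y=T_j$ in (4.4), and put

$$U(z)=T-T_j+ZV(z)-(\mathcal Cw+\mathcal Cw_k)'(z).$$

Its distributional boundary values are $v\pm2iw'$. In the disc, $w=0$ to the left of $\ell_j$ and $v=0$ to the right. Hence $U=\sqrt{\ell_j-z}\,A(z)$, with $A$ analytic except possibly at $\ell_j$. Since $U=O(|\operatorname{Im}z|^{-2})$, the estimate above shows that $A$ has at most a pole. Since $U=v$ is bounded on the left, there is no pole.

On the left, (3.3) and the sign of $w$ give

$$U'=ZV'+\int\partial_\lambda K(\lambda,s)\,w(s)\,ds\ \ge\ Z\min_{\bar I}V'>0.$$

Therefore $A(\ell_j)\ne0$.

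For nonreal $z$, (4.6) and (3.4) show that $\partial_TU$ and $\partial_ZU$ are the differences between sheets $0$ and $k$ of $\omega_1/dz$ and $\omega_2/dz$. So

$$\partial_TU=\frac{A_1(z)}{\sqrt{\ell_j-z}},\qquad\partial_ZU=\frac{A_2(z)}{\sqrt{\ell_j-z}},$$

with $A_1,A_2$ analytic. On the left $\partial_TU=\nu\ge1$, so $A_1(\ell_j)\ne0$, and $s=A_2(\ell_j)/A_1(\ell_j)$.

The functions $U^2=(\ell_j-z)A^2$, $\partial_TU^2=2AA_1$ and $\partial_ZU^2=2AA_2$ are analytic in the disc. They are uniformly $O(|\operatorname{Im}z|^{-4})$, and continuous in $(T,Z)$ for nonreal $z$. By the estimate above and Vitali's theorem, $U^2$ is $C^1$ in $(z,T,Z)$ in a smaller disc. Its zero $\ell_j$ is simple, so the implicit function theorem gives $\partial_T\ell_j=2A_1/A$ and $\partial_Z\ell_j=2A_2/A$ at $z=\ell_j$. This proves (4.7). ∎

## 5 The number of phases

Consider two successive lit cells $i<j$ of one channel, with gaps $(a^i,b^i)$ and $(a^j,b^j)$. Call the pair *expansive* in either of the following cases, and *compressive* otherwise:

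- the cells are adjacent, $a^j\le a^i$ and $b^j\le b^i$;
- dark cells lie between them and $b^j\le a^i$.

Let $\gamma$ be the total number of compressive pairs in all channels.

**Theorem 5.1.** *At every $(T,Z)$ the genus satisfies $g\le\min(J,\gamma)$. For every $N$ and $J$, the value $g=J$ is attained by some signal at a point where all $N$ channels are lit.*

*Proof.* If $J_k$ of the points $\ell_1,\dots,\ell_J$ lie in $I_k$, then (4.5) has at most $J_k+1$ gaps in $I_k$. Since $\sum J_k\le J$, (3.1) gives $g\le J$.

Divide the lit cells of a channel into maximal chains of expansive pairs. Along a chain, $a^j$ and $b^j$ are nonincreasing. Suppose cells $i<i'$ of one chain contribute points $\lambda<\lambda'$ to (4.5). Then $a^i<\lambda<\lambda'<b^{i'}$. So no dark cell lies between them, and every intermediate gap contains $[\lambda,\lambda']$. Hence $[\lambda,\lambda']\subset\Omega(T,Z)$. Each chain thus contributes at most one gap, and $g\le\gamma$.

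For sharpness, mark $J+N$ points in the windows, at least one in each. Choose $d_1<\dots<d_J$, one between each two consecutive marked points of the same window, and put $d_0=c_0$ and $d_{J+1}=c_N$. Let $T_j=V(d_j)$. Let $\Omega^j$ consist of gaps of length $\eta$ centered at the marked points of $(d_j,d_{j+1})$. There is at most one such point in each window.

As $\eta\to0$ we have $\|m_0\|_{L^1}\to0$ in each cell, because

$$c\|m\|_{L^2}^2\le\mathcal E(m,m)=\|m\|_{L^1}\le|\Omega|^{1/2}\|m\|_{L^2}.$$

Away from the gaps, (4.3) holds pointwise. At $(T,Z)=(0,1)$ it gives $Y\to V$ off the marked points, so $\ell_j\to d_j$. For small $\eta$, $\Omega(0,1)$ consists of all $J+N$ gaps, and $g=J$. ∎

To describe long distances, consider the signal with a single jump from $\Omega^0$ to $\Omega^J$ at $T=0$. Let $\xi(\lambda)=X(1;0,\lambda)$ for that signal. This function is continuous and strictly decreasing on each window. If both outer cells are dark in all channels, then $\xi=-V$.

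Let $F\subset I_k\setminus E$ be a compact interval. Define:

- $r$, the number of maximal runs of consecutive cells $j$ with $F\subset\Omega^j$;
- $\epsilon_-=1$ if channel $k$ has a gap in cell $0$ lying to the left of $F$, and $\epsilon_-=0$ otherwise;
- $\epsilon_+=1$ if channel $k$ has a gap in cell $J$ lying to the right of $F$, and $\epsilon_+=0$ otherwise.

**Theorem 5.2.** *For all sufficiently large $Z$ and all $T$ with $T/Z\in\xi(F)$, the genus is*

$$g=\max\{0,\ r+\epsilon_-+\epsilon_+-1\}.\tag{5.1}$$

*Proof.* By homogeneity of (4.2), $Y/Z$ is the label at $(T/Z,1)$ for the signal with jumps at $T_j/Z$. Let $Z\to\infty$ and $T/Z\to\xi(\lambda)$ with $\lambda\in F$. By Lemma 4.1, $Y/Z$ converges to the label of the single jump. That label is strictly increasing and vanishes at $\lambda$, so $\ell_1,\dots,\ell_J$ all tend to $\lambda$.

By compactness of $F$, for large $Z$ all these points lie in the component of $I_k\setminus E$ containing $F$. By Lemma 4.3 they are distinct. Then $\Omega(T,Z)\cap I_k$ consists of three parts:

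- the set $\Omega^0\cap(c_{k-1},\ell_1)$;
- the intervals $(\ell_j,\ell_{j+1})$ with $0<j<J$ and $F\subset\Omega^j$;
- the set $\Omega^J\cap(\ell_J,c_k)$.

After merging, these form exactly $r+\epsilon_-+\epsilon_+$ gaps. Every other window contains at most one gap, and (3.1) gives the result. ∎

## 6 Single-channel and WDM-NRZ systems

We take $\hat\beta=0$ except in case (iv).

*(i) A chirped pulse.* Let $N=1$, with intensity $\rho_0$ and a chirp jumping from $-u_0$ to $u_0$. Formula (4.5) covers the four cases of [16] with the single function $\ell_1$. For example, let $0<u_0<2\sqrt{\rho_0}$ and let $\ell_1$ lie in both initial gaps. Then $\Omega=(-u_0-2\sqrt{\rho_0},\,u_0+2\sqrt{\rho_0})$, which gives the raised level $(\sqrt{\rho_0}+u_0/2)^2$ found there. For the pulse of finite length, Theorem 5.1 gives $g=0$ for all $Z$ if $u_0\le0$, and $g\le1$ if $u_0>0$.

*(ii) An NRZ word.* Let $N=1$, with an unchirped word of intensity $\rho_0$ containing $M\ge1$ blocks of ones. Then $\gamma=M-1$, so $g\le M-1$ everywhere. For each $c<2\sqrt{\rho_0}$, Theorem 5.2 gives $g=M-1$ throughout $|T|\le cZ$ when $Z$ is large. The word 0010110010111100 used in [16] has four blocks. Its genus never exceeds three, and is eventually exactly three in this region.

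*(iii) Frequency jumps.* Let $N=1$, with constant intensity $\rho_0$. If all jumps in $u$ are upward, then $r\le1$, and (5.1) gives $g\le2$, in agreement with [3].

This conclusion does not extend to jumps of both signs. Let $u$ take the values $0,u_0,0,\dots,u_0,0$, with $M$ cells at $u_0>0$. Choose

$$F\subset\big(\max(2\sqrt{\rho_0},\,u_0-2\sqrt{\rho_0}),\ u_0+2\sqrt{\rho_0}\big).$$

Then $r=M$, $\epsilon_-=1$ and $\epsilon_+=0$. Genus $M$ therefore persists in a linearly expanding region. All the $\ell_j$ approach each other there, so these phases are lost in the self-similar limit.

*(iv) Third order dispersion.* For an unchirped single channel of intensity $\rho_0$, a window satisfying (2.4) exists exactly when $|\hat\beta|<1/(4\sqrt{\rho_0})$. Apart from the case of equality, this is the condition found in [16, §5] for the edges of one pulse. Under it, Theorems 4.1–5.2 apply to every word at every distance.

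*(v) Two channels and crosstalk.* Let two channels have carriers $u_1=-u_0$ and $u_2=u_0$, and let each be either dark or lit with intensity $\rho_0$. Assume $u_0>2\sqrt{\rho_0}$. When one channel is lit, its gap avoids $0$. When both are lit, the state is strictly hyperbolic since $u_0^2>2\rho_0$ [16, §6], and the two gaps are disjoint mirror images. So (S) holds with $c_1=0$. Any two words, with any relative timing, have a unique global solution, whose genus is at most the number of switching times.

Now let channel 1 be always lit, and let channel 2 carry $M$ blocks of ones. Write $(a,b)$ and $(a',b')$ for the gap of channel 1 when channel 2 is dark and lit, respectively. The left end of this gap is the maximum of (2.3) over $P<u_1$, where the term $\rho_2/(P-u_2)$ is negative. Hence $a'<a$.

For $F\subset(a',\min(a,b'))$ we find $r=M$, $\epsilon_-=0$ and $\epsilon_+=1$. By Theorem 5.2 the genus is $M$ in an expanding region, and all of it comes from the window of channel 1. Thus the continuous wave retains one phase for each block in its neighbor, at all large distances.
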